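\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sections tangent to two balls]{Determination of convex bodies by sections tangent to two balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a problem of Yaskin and Zhang. Is a convex body in $\R^n$ determined by the volumes of its sections by the hyperplanes that support either of two given convex bodies in its interior? They gave a positive answer in the plane. We show that in every dimension $n\ge3$ the answer is positive for two sufficiently small balls with different centers, with no assumption of smoothness or symmetry. The same holds for volumes of caps. We also show that the planar theorem does not extend without restrictions. In all sufficiently high dimensions it fails for two disjoint inner bodies, which can be taken arbitrarily close to balls.
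\end{abstract}

\maketitle

\section{Introduction}

A basic task of Geometric Tomography is to find families of hyperplanes whose section volumes determine a convex body. The hyperplanes through one interior point suffice only for bodies symmetric about that point. By a theorem of Falconer \cite{F} and Gardner \cite{Ga1}, the hyperplanes through two interior points always suffice. The proof inverts the spherical Radon transform at each point, which reduces the question to the plane; see \cite{Ga}. No such reduction is available for hyperplanes that envelop a body with interior. The best known question of this kind is due to Barker and Larman \cite{BL}.

\begin{prob}\label{P1}
Is a convex body in $\R^n$ determined by the volumes of its sections by the hyperplanes tangent to a given ball in its interior?
\end{prob}

The published results concern special classes of bodies or use additional data. There is uniqueness for concentric disks \cite{Sa,BL} and in the class of polytopes \cite{Y}. Characterizations of balls are given in \cite{KO,YY}, and a first-order local result in \cite{MM}. Haddad and Ryabogin \cite{HR} treated symmetric bodies of revolution in $\R^4$ with constant sections, under an arithmetic condition. Haddad \cite{Ha} constructed approximate counterexamples in the same class.

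Yaskin and Zhang \cite{YZ} proposed to use two inner bodies, in analogy with the two points of Falconer and Gardner.

\begin{prob}\label{P2}
Suppose that two convex bodies $D_1$, $D_2$ lie in the interiors of convex bodies $K,L\subset\R^n$, and that $K\cap H$ and $L\cap H$ have the same $(n-1)$-dimensional volume whenever $H$ supports $D_1$ or $D_2$. Must $K$ and $L$ coincide?
\end{prob}

They proved that the answer is positive in $\R^2$ for a large class of pairs. The class contains all disjoint bodies with $C^2$ support functions, and all pairs of disks that are not nested. They also settled the planar case of the following variant.

\begin{prob}\label{P3}
What is the answer to Problem \ref{P2} if sections are replaced by the caps that the supporting hyperplanes cut off from $K$ and $L$?
\end{prob}

Their proofs iterate maps between the endpoints of chords, and this has no counterpart for $n\ge 3$. We are not aware of a published result on either problem for general convex bodies in these dimensions.

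In Section 3 we give a positive answer to both problems in every dimension $n\ge3$, when $D_1$ and $D_2$ are small balls with different centers. The bodies $K$ and $L$ are arbitrary. The squares of the radii only have to be small compared with the distance between the centers, in the scale of $K$, so the balls may overlap or even be nested. In Section 4 we show that, in contrast with the plane, Problem \ref{P2} has a negative answer in all sufficiently high dimensions, even for disjoint inner bodies that are nearly balls.

The uniqueness proof rests on a wave equation. In the variables $1/|x|$ and $x/|x|$, superpositions of hyperplanes tangent to a ball of radius $\e$ are waves of speed about $\e$. The hypothesis says that the wave emitted by $1_K-1_L$ has an even energy density at infinity. We show that this forces the square of a difference of powers of the radial functions to be almost even. A monotonicity formula shows that this cannot happen at two different centers.

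The equation is a form of the classical Darboux equation for spherical means, and our multipliers are of Rellich--Morawetz type. The two-center principle goes back to \cite{F,Ga1}; for functions on a sphere, see Agranovsky and Rubin \cite{AR}. The counterexample uses the method of Boman and Quinto \cite{BQ}.

We do not know whether two disjoint balls of arbitrary size always suffice, or whether Problem \ref{P2} has counterexamples with disjoint inner bodies in low dimensions such as $n=3$.

\section{Definitions and preliminaries}

We write $B$ for the Euclidean unit ball, $B(p,r)=p+rB$, and $S=S^{n-1}$. The operators $\nabla$, $\dv$, $\Delta$ act on $S$, and $\|\cdot\|$ is the norm of $L^2(S)$. The {\it radial function} of a convex body $K$ with respect to an interior point $p$ is $\rho_{K,p}(u)=\max\{r:p+ru\in K\}$, and $\rho_K=\rho_{K,0}$. If $K$ has diameter at most $\kappa$, then on the set of those $p$ with $B(p,1)\subset K$ this function takes values in $[1,\kappa]$. It is Lipschitz in $(p,u)$ there, with a constant depending only on $\kappa$.

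If $H$ supports a body $D$, then $H^+$ denotes the closed half-space bounded by $H$ that misses the interior of $D$. For $\xi\in S$ put
$$A_K(\xi,\e)=\vol_{n-1}(K\cap\{\langle x,\xi\rangle=\e\}),\qquad V_K(\xi,\e)=\vol_n(K\cap\{\langle x,\xi\rangle\ge\e\}).$$

Let $n\ge3$ and let $P_\ell$ be the Legendre polynomial of dimension $n$ and degree $\ell$; see \cite{Gr}. It has the parity of $\ell$. Moreover, $P_\ell(0)\ne0$ for even $\ell$, and $P_\ell'(0)\neq0$ for odd $\ell$. With $\lambda_\ell=\ell(\ell+n-2)$ we have
\begin{equation}\label{ode}
Q_\ell(z):=\int_z^1(1-y^2)^{\frac{n-3}2}P_\ell(y)\,dy,\qquad \lambda_\ell Q_\ell(z)=(1-z^2)^{\frac{n-1}2}P_\ell'(z).
\end{equation}
Let $Y$ be a spherical harmonic of degree $\ell$, so that $\Delta Y=-\lambda_\ell Y$, and let $\e B$ lie in the interior of $K$. The Funk--Hecke formula and differentiation in $\e$ give
\begin{align}
\int_S Y(\xi)V_K(\xi,\e)\,d\xi&=|S^{n-2}|\int_{K\setminus\e B}Q_\ell\Big(\frac\e{|x|}\Big)Y\Big(\frac x{|x|}\Big)dx,\label{FHC}\\
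\int_S Y(\xi)A_K(\xi,\e)\,d\xi&=|S^{n-2}|\int_{K\setminus\e B}\Big(1-\frac{\e^2}{|x|^2}\Big)^{\frac{n-3}2}P_\ell\Big(\frac\e{|x|}\Big)Y\Big(\frac x{|x|}\Big)\frac{dx}{|x|}.\label{FHS}
\end{align}

In Section 4 we use the following fact.

\smallskip
\noindent{\bf (H)} {\it Let $G$ be a distribution in $\R^2$. Suppose that all lines close to a line $l$ meet $\supp G$ within a fixed compact set, and that the Radon transform of $G$ vanishes on these lines. Then the restriction of a $C^2$ function $\Phi$ to $\supp G$ cannot have a local extremum at a point of $l$ where the gradient of $\Phi$ is non-zero and normal to $l$.}
\smallskip

Indeed, after a cutoff we may assume that $G$ has compact support. By \cite{BQ}, the conormals of $l$ do not belong to the analytic wave front set of $G$. By \cite[Theorem 8.5.6]{Ho}, the differential of $\Phi$ at such an extremum does belong to it.

\section{Main results: uniqueness for two balls}

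\begin{thm}\label{main}
For $n\ge3$ and $\kappa\ge2$ there is $c_0=c_0(n,\kappa)>0$ with the following property. Let $K\subset\R^n$ be a convex body of diameter at most $\kappa\delta$ that contains $B(p_1,\delta)$ and $B(p_2,\delta)$. Let $D_j=B(p_j,r_j)$, where $r_1,r_2>0$ and
\begin{equation}\label{small}
r_1^2+r_2^2\le c_0\,\delta\,|p_1-p_2|.
\end{equation}
Let $L$ be any convex body that contains $D_1$ and $D_2$ in its interior. If $\vol_{n-1}(K\cap H)=\vol_{n-1}(L\cap H)$ for all $H$ supporting $D_1$ or $D_2$, then $K=L$.
\end{thm}

\begin{thm}\label{caps}
Theorem \ref{main} remains true if the equality of sections is replaced by $\vol_n(K\cap H^+)=\vol_n(L\cap H^+)$.
\end{thm}

We prove the two theorems together. In this section $c$ and $C$ are positive constants that depend only on $n$ and $\kappa$, and the same applies to constants in $O(\cdot)$. We first study one ball $\e B$, contained in the interiors of $K$ and $L$, under one of two conditions:
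\begin{enumerate}
\item[(S)] $A_K(\xi,\e)=A_L(\xi,\e)$ for all $\xi\in S$. In this case we put $m=n-1$.
\item[(C)] $V_K(\xi,\e)=V_L(\xi,\e)$ for all $\xi\in S$. In this case we put $m=n$.
\end{enumerate}
The first lemma transfers the bounds on $K$ to $L$.

\begin{lem}\label{apriori}
Let $B\subset K\subset\kappa B$.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is $\e_0=\e_0(n,\kappa,\eta)>0$ such that {\rm(S)} with $\e\le\e_0$ implies $|\rho_K-\rho_L|\le\eta$.
\item[(ii)] Condition {\rm(C)} with $\e\le1/2$ implies $cB\subset L\subset CB$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $K_j,L_j$ are counterexamples with $\e_j\to0$. We may assume that $K_j\to K$ and that $L_j$ converges on bounded sets to a closed convex set $L$, possibly unbounded or without interior. Then $1_{L_j}\to1_L$ almost everywhere. Formula (\ref{FHS}) with $\ell=0$ gives $\int_{L_j}|x|^{-1}dx\le C$, that is, $\int_S\rho_{L_j}^{n-1}\le C$.

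By Fatou's lemma, the closed set $\{\rho_L=\infty\}$ has measure zero. By convexity, the functions $\rho_{L_j}$ are eventually bounded on compact subsets of its complement. So, along a subsequence, $\rho_{L_j}^{n-1}du$ converges weakly to $\rho_L^{n-1}du+\nu$, where $\nu\ge0$ is a singular measure.

Passing to the limit in (\ref{FHS}) for even $\ell$, we see that the even part of $(\rho_K^{n-1}-\rho_L^{n-1})du-\nu$ vanishes. Hence $\nu=0$, and $\rho_K^{n-1}-\rho_L^{n-1}$ is odd. For odd $\ell$ we first divide (\ref{FHS}) by $\e_j$. The integrands are then bounded by a multiple of $|x|^{-2}$, which is locally integrable and satisfies $\int_{L_j\setminus NB}|x|^{-2}dx\le C/N$. In the limit we find that $\rho_K^{n-2}-\rho_L^{n-2}$ is even.

The two differences have the same sign at each point, so both vanish almost everywhere. Thus $L=K$ and $\rho_{L_j}\to\rho_K$ uniformly, a contradiction.

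(ii) We have $c\le V_L(\xi,\e)\le C$. Since $L$ is covered by $2n$ caps and the cube $[-\e,\e]^n$, also $c\le\vol_n(L)\le C$. Let $s_L(\xi)$ be the volume of $L\cap\{|\langle x,\xi\rangle|\le\e\}$. Then $s_L-s_K=\vol_n(L)-\vol_n(K)$ is constant, and $s_K\le C\e$.

Sections of $L$ orthogonal to a diameter have volume at most $n\,\vol_n(L)/\mathrm{diam}\,L\le C$. Therefore $s_L\le C\e$ in one direction, and hence in all directions. So for each $\xi$ there is $t_0\in[-\e,\e]$ with $A_L(\xi,t_0)\le C$, and this section cuts $L$ into two parts of volume at least $c$.

Since $A_L(\xi,\cdot)$ is log-concave, it is a concave function of the volume cut off. It follows that $A_L(\xi,t)\le C$ for all $t$. Now $V_L(\xi,\e)\ge c$ shows that the support function of $L$ is at least $c$. Thus $L\supset cB$, and the bound on the volume gives $L\subset CB$.
\end{proof}

For a fixed unit vector $e$ we write
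$$u_1=\langle u,e\rangle,\qquad \sigma=|\nabla u_1|^2=1-u_1^2.$$
Recall that $\nabla^2u_1=-u_1\,\mathrm{Id}$. The next proposition is the main estimate. Its second part is needed only for sections in $\R^3$.

\begin{prop}\label{one}
Let $B\subset K\cap L$ and $K\cup L\subset\kappa B$. Assume {\rm(S)} or {\rm(C)} with $\e\le\e_0(n,\kappa)$, and put $F=\rho_K^m-\rho_L^m$.
\begin{enumerate}
\item[(a)] For every odd function $\chi\in C^2(S)$,
$$\Big|\int_S\chi F^2\Big|\le C\e^2\|\chi\|_{C^2}\|F\|^2.$$
\item[(b)] In case {\rm(S)}, $\|F\|^2\le C\int_S\sigma F^2$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Step 1.} We reduce the hypothesis to a statement about a wave equation. Write $x=u/s$ with $u\in S$. For $0\le s\le2$ put $\alpha=(1-\e^2s^2)^{1/2}$. Define a new variable $t=t(s)$ with $t(0)=0$, and functions $\beta,p_\ell,\omega$ of $t$, by
$$
\begin{array}{lllll}
\text{(S)}& dt=\alpha^{1-n}ds,&\beta=\e^2\alpha^{2n-4},&p_\ell=P_\ell(\e s),&\omega\,dt=ms^{-m-1}\alpha^{n-3}ds;\\[2pt]
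\text{(C)}& dt=\alpha^{n-3}ds,&\beta=\e^2\alpha^{4-2n},&p_\ell=Q_\ell(\e s),&\omega\,dt=ms^{-m-1}ds.
\end{array}
$$
In both cases (\ref{ode}) gives $p_\ell''=-\lambda_\ell\beta p_\ell$. Also $c\e^2\le\beta\le C\e^2$ and $|\beta'|\le C\e^4$.

Let $T=t(2)$. Double integrals are taken over $[0,T]\times S$ unless a domain is shown. Put
$$f(t,u)=\omega(t)\,(1_K-1_L)(u/s).$$
By (\ref{FHC}) or (\ref{FHS}), the hypothesis means that
\begin{equation}\label{orth}
\iint f\,p_\ell\,Y=0\quad\text{for every spherical harmonic $Y$ of degree $\ell\ge0$.}
\end{equation}
Let $a(u)\le b(u)$ be the two numbers $t(1/\rho_K(u))$ and $t(1/\rho_L(u))$. These functions have Lipschitz constants at most $C$, and $c\le a\le b<T$. We have $|f|\le C$, and $f$ vanishes almost everywhere outside the layer
$$E=\{(t,u):a(u)<t<b(u)\}.$$
The thickness $\varphi=b-a$ satisfies $c|F|\le\varphi\le C|F|$. Moreover,
$$\tilde F:=\int_0^Tf\,dt=(1+O(\e^2))F.$$

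Let $w$ be the solution of
$$w_{tt}-\beta\Delta w=f,\qquad w=w_t=0\ \text{ at }t=T.$$
Its expansion in spherical harmonics converges in $C([0,T];H^1(S))\cap C^1([0,T];L^2(S))$, by the standard energy estimate. The integral identities below are obtained for the partial sums and then pass to the limit.

For $w_Y(t)=\int_Sw(t,\cdot)Y$, integration by parts in (\ref{orth}) gives
$$w_Y'(0)p_\ell(0)=w_Y(0)p_\ell'(0).$$
In case (S) it follows that $w(0,\cdot)$ is even and $w_t(0,\cdot)$ is odd. In case (C), using $\ell\ge1$, it follows that $w_t(0,\cdot)$ is even and $w(0,\cdot)$ is odd up to an additive constant. In both cases the energy density
$$\E=w_t^2+\beta|\nabla w|^2$$
is an even function of $u$ at $t=0$.

\smallskip
{\it Step 2.} We estimate $w$ in the layer. Put $g(t,u)=-\int_t^Tf(t',u)\,dt'$. If $\Omega'=\omega$, then
$$g=\Omega\big(\max\{t,t(1/\rho_K)\}\big)-\Omega\big(\max\{t,t(1/\rho_L)\}\big),$$
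so $g$ has Lipschitz constant at most $C$. Also $|g|\le C\varphi$, $g=0$ for $t\ge b$, and $g=-\tilde F$ for $t\le a$.

Let $v=w_t-g$. Then $v_t=\beta\Delta w$, and $\E_0=v^2+\beta|\nabla w|^2$ satisfies
$$\partial_t\E_0=2\beta\dv(v\nabla w)+2\beta\nabla w\cdot\nabla g+\beta'|\nabla w|^2.$$
Let $\theta(t,u)\ge0$ be a Lipschitz function with $\theta(0,\cdot)=0$ and $|\nabla\theta|\le C\theta_t$. Multiplying by $\theta\exp t$ and integrating, we get
$$\iint(\theta_t+\theta)\E_0\le C\e\iint\theta_t\E_0+C\e^2\iint\theta\E_0+C\iint\theta\beta|\nabla w||\nabla g|.$$
For small $\e$ this gives
\begin{equation}\label{theta}
\iint\theta_t\E_0\le C\iint\theta\beta|\nabla w||\nabla g|.
\end{equation}

For $\theta=(t-b)_+$ the right-hand side is zero. Hence $w=0$ for $t\ge b$. Next take $\theta=\min\{1,(t-a)_+/(\varphi+\eta)\}$ with $\eta>0$. Then $\theta\nabla g$ vanishes almost everywhere outside $E$. By (\ref{theta}) and the Cauchy--Schwarz inequality,
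$$\iint_E\frac{\E_0}{\varphi+\eta}\le C\e\iint_E\E_0^{1/2}\le C\e\Big(\iint_E\frac{\E_0}{\varphi+\eta}\Big)^{1/2}\Big(\int_S\varphi(\varphi+\eta)\Big)^{1/2}.$$
Letting $\eta\to0$, we obtain $\iint_E\E_0/\varphi\le C\e^2\|F\|^2$. Consequently, for every bounded function $\psi\ge0$ on $S$,
\begin{equation}\label{layer}
\iint_E\psi\,\big(\e^{-1}|v|+|\nabla w|\big)\le C\|F\|\,\|\psi F\|.
\end{equation}
Since $w_t=v+g$, we also have $\iint_E|w_t|\le C\|F\|^2$.

Now we use the identity
$$\partial_t\E=2\beta\dv(w_t\nabla w)+2fw_t+\beta'|\nabla w|^2.$$
Integration over $[t,T]\times S$ and Gronwall's inequality give
\begin{equation}\label{energy}
\int_S\E(t,\cdot)\le C\|F\|^2\qquad(0\le t\le T).
\end{equation}
Multiply the same identity by $\psi\in C^1(S)$ and note that $2fw_t=(g^2)_t+2fv$. Then (\ref{layer}) and (\ref{energy}) give
\begin{equation}\label{local}
\int_S\psi\,\E(t,\cdot)=\int_S\psi\,g(t,\cdot)^2+O\big(\e\|\psi\|_{C^1}\|F\|^2\big).
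\end{equation}

\smallskip
{\it Step 3.} We prove (a). Assume that $\|\chi\|_{C^2}=1$. Put $\gamma(t)=\int_0^t\beta=O(\e^2)$ and
$$Mw=\chi w_t+\gamma\,\nabla\chi\cdot\nabla w.$$
Multiply the wave equation by $Mw$ and integrate by parts. The two terms containing $\beta w_t\nabla\chi\cdot\nabla w$ cancel, and we are left with
\begin{multline*}
\iint f\,Mw=-\frac12\int_S\chi\,\E(0,\cdot)\\
+\frac12\iint\Big(-\beta'\chi|\nabla w|^2+\gamma\,\Delta\chi\,(w_t^2-\beta|\nabla w|^2)+2\beta\gamma\,\nabla^2\chi(\nabla w,\nabla w)\Big).
\end{multline*}
The first integral on the right is zero, because $\chi$ is odd and $\E(0,\cdot)$ is even. The second is $O(\e^2\|F\|^2)$ by (\ref{energy}).

On the other hand,
$$\iint f\,Mw=-\frac12\int_S\chi\tilde F^2+\iint\chi fv+\iint\gamma f\,\nabla\chi\cdot\nabla w .$$
The last term is $O(\e^2\|F\|^2)$ by (\ref{layer}). For the middle term we write $f=(g+\tilde F)_t$ and use $v_t=\beta\Delta w$:
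$$\iint\chi fv=\iint\beta\,\nabla\big(\chi(g+\tilde F)\big)\cdot\nabla w.$$
Here $g+\tilde F=0$ for $t\le a$, and $w=0$ for $t\ge b$. So this integral is at most $C\e^2\iint_E|\nabla w|\le C\e^2\|F\|^2$ in absolute value. Since $\tilde F^2=(1+O(\e^2))F^2$, part (a) follows.

\smallskip
{\it Step 4.} We prove (b). Let $Z=-u_1\nabla u_1$ and $\zeta=(\dv Z-1)/2$, and use the multiplier $Z\cdot\nabla w+\zeta w$. In case (S), at $t=0$ this multiplier is even and $w_t$ is odd. So there is no boundary term, and
\begin{multline*}
\iint f\,(Z\cdot\nabla w+\zeta w)\\=\iint\Big(\frac{w_t^2}2+\beta\Big(u_1^2-\frac12\Big)|\nabla w|^2-\beta(\nabla u_1\cdot\nabla w)^2+\beta w\,\nabla\zeta\cdot\nabla w\Big).
\end{multline*}
Since $\iint w^2\le C\iint w_t^2$, the right-hand side is at least
$$\frac12\iint\E-2\iint\sigma\E-C\e\|F\|^2.$$
For $t\le c$ we have $g^2=\tilde F^2$. Thus (\ref{local}), with $\psi=1$ and with $\psi=\sigma$, gives for small $\e$
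$$\iint\E\ge c\|F\|^2,\qquad\iint\sigma\E\le C\int_S\sigma F^2+C\e\|F\|^2.$$

On the left-hand side we use $|Z|\le\sqrt\sigma$ and (\ref{layer}). Since $w=0$ at $t=b$, we also have
$$\iint_E|w|\le\max\varphi\iint_E|w_t|\le C\|F\|_\infty\|F\|^2.$$
Altogether,
$$c\|F\|^2\le C\|\sqrt\sigma F\|^2+C\|F\|\,\|\sqrt\sigma F\|+C(\e+\|F\|_\infty)\|F\|^2.$$
By Lemma \ref{apriori}(i), the last term can be absorbed if $\e_0$ is small enough. This proves (b).
\end{proof}

Next we see how these integrals change when the center moves.

\begin{lem}\label{move}
Let $K$ and $L$ have diameters at most $\kappa$ and contain $B(p_1,1)$ and $B(p_2,1)$, where $p_2=p_1+de$ and $d>0$. For $0\le\tau\le d$ put
$$F_\tau=\rho_{K,p_1+\tau e}^m-\rho_{L,p_1+\tau e}^m.$$
There are a constant $\Lambda=\Lambda(n,\kappa)$ and a Lipschitz function $\mu(\tau,u)$, with $1/\kappa\le\mu\le1$ and $|\nabla\mu|\le\Lambda\mu$, such that for $\chi\in C^1(S)$ and almost every $\tau$,
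\begin{equation}\label{mono}
-\frac d{d\tau}\int_S\chi F_\tau^2=\int_S\Big(\mu\,\nabla\chi\cdot\nabla u_1+(2m-n-1)\mu u_1\chi-\chi\,\nabla\mu\cdot\nabla u_1\Big)F_\tau^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho(\tau,u)$ be either of the two radial functions. A fixed boundary point $x$ satisfies $|x-p|=\rho(\tau,(x-p)/|x-p|)$, where $p=p_1+\tau e$. Differentiation in $\tau$ gives, almost everywhere,
$$\partial_\tau\rho=-u_1+\rho^{-1}\nabla u_1\cdot\nabla\rho.$$
Let $\mu$ be the ratio of $\int r^{m-2}dr$ to $\int r^{m-1}dr$, where both integrals are taken between the two radial functions. It is a smooth function of their values, equal to $1/\rho$ where they coincide. So it has the stated properties. The difference of the $(m-1)$-st powers of the radial functions is $\frac{m-1}m\mu F_\tau$, and therefore
$$\partial_\tau F_\tau=-(m-1)u_1\mu F_\tau+\nabla u_1\cdot\nabla(\mu F_\tau).$$
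Multiply by $2\chi F_\tau$ and use $2F_\tau\nabla(\mu F_\tau)=2F_\tau^2\nabla\mu+\mu\nabla(F_\tau^2)$. Integration by parts, with $\Delta u_1=-(n-1)u_1$, gives (\ref{mono}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{caps}]
We may take $\delta=1$. By (\ref{small}), $r_j^2\le c_0\kappa$. So, if $c_0$ is small, Lemma \ref{apriori} applies at $p_1$ and at $p_2$. After another dilation, and with a larger $\kappa$, we may assume that $K$ and $L$ satisfy the hypotheses of Lemma \ref{move}. Proposition \ref{one} then applies to $F_0$ with $\e=r_1$ and to $F_d$ with $\e=r_2$.

Take $\chi=1$ and $\chi=\sigma$ in (\ref{mono}), and note that $\nabla\sigma\cdot\nabla u_1=-2u_1\sigma$. Gronwall's inequality gives
\begin{equation}\label{gron}
c\|F_0\|\le\|F_\tau\|\le C\|F_0\|,\qquad\int_S\sigma F_\tau^2\ge c\int_S\sigma F_0^2 .
\end{equation}
Put $k=2m-n-1$. This number is $n-3$ for sections and $n-1$ for caps. We claim that
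\begin{equation}\label{coerc}
\int_S(\sigma+ku_1^2)F_\tau^2\ge c\|F_0\|^2\qquad(0\le\tau\le d).
\end{equation}
If $k\ge1$, then $\sigma+ku_1^2\ge1$ and the claim follows from (\ref{gron}). If $k=0$, we are in case (S), and it follows from (\ref{gron}) and Proposition \ref{one}(b).

Let $\lambda=\Lambda+1$ and consider the smooth odd functions
$$\chi_\eta=\sinh\big(\lambda\arcsin((1-\eta)u_1)\big),\qquad0<\eta<1.$$
As $\eta\to0$, uniformly on $S$,
$$\chi_\eta\to\sinh(\lambda\arcsin u_1),\qquad\nabla\chi_\eta\cdot\nabla u_1\to\lambda\sqrt\sigma\cosh(\lambda\arcsin u_1).$$
Since $|\nabla\mu\cdot\nabla u_1|\le\Lambda\mu\sqrt\sigma$, the expression in parentheses in (\ref{mono}) is at least $\mu(\sqrt\sigma+ku_1^2-o(1))$. Also $\sqrt\sigma\ge\sigma$. By (\ref{gron}) and (\ref{coerc}) we can fix $\eta=\eta(n,\kappa)$ so that $\chi=\chi_\eta$ satisfies
$$-\frac d{d\tau}\int_S\chi F_\tau^2\ge c\|F_0\|^2.$$
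Integrating in $\tau$ and applying Proposition \ref{one}(a) at both centers, we obtain
$$c\,d\,\|F_0\|^2\le\int_S\chi F_0^2-\int_S\chi F_d^2\le C(r_1^2+r_2^2)\|F_0\|^2.$$
If $c_0$ in (\ref{small}) is small enough, this forces $F_0=0$. Thus $K=L$.
\end{proof}

\begin{rem}
The balls can be replaced by ellipsoids $p_j+r_jA_jB$, where the linear maps $A_j$ and $A_j^{-1}$ have norms at most $\kappa$. Indeed, a linear change of variables preserves the equality of sections and of caps. It multiplies the measure $F^2du$ by a smooth even weight, so Proposition \ref{one} carries over.
\end{rem}

In particular, for any convex body and any two distinct interior points, all sufficiently small balls centered at these points determine the body. We record two more consequences.

\begin{cor}
Let $D_1,D_2\subset\R^n$, $n\ge3$, be any two balls with different centers, and let $K$ contain the origin in its interior. For all large $\lambda$, the body $\lambda K$ is determined by its section volumes, and also by its cap volumes, on the hyperplanes supporting $D_1$ or $D_2$.
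\end{cor}

\begin{proof}
Condition (\ref{small}) holds with $\delta$ proportional to $\lambda$ and $\kappa$ fixed.
\end{proof}

\begin{cor}
Let $K\subset\R^n$, $n\ge3$, be origin-symmetric, of diameter at most $\kappa\delta$, and let $B(p,\delta)\subset K$. If $0<r^2\le c_0\delta|p|$, then the sections tangent to the single ball $B(p,r)$ determine $K$ among origin-symmetric convex bodies. So do the caps.
\end{cor}

\begin{proof}
Apply the theorems to $B(p,r)$ and $B(-p,r)$.
\end{proof}

\section{Main results: a counterexample in high dimensions}

\begin{thm}\label{counter}
For every $\eta>0$ there is $n_0$ such that the following holds for all $n\ge n_0$. There are convex bodies $D_1,D_2\subset\R^n$ whose support functions are within $\eta$, in $C^2(S^{n-1})$, of those of the disjoint balls $B(2e_1,1)$ and $B(-2e_1,1)$. There are also two different convex bodies $K,L$ with $C^\infty$ boundaries, containing $D_1$ and $D_2$ in their interiors, such that
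$$\vol_{n-1}(K\cap H)=\vol_{n-1}(L\cap H)$$
for all $H$ supporting $D_1$ or $D_2$.
\end{thm}

All four bodies will be bodies of revolution about the first coordinate axis. As $n\to\infty$, the linearized section function becomes a planar Radon transform of a mixture of Gaussians. We show that these transforms are flexible enough to have the required zero set. The notation of this section is independent of Section 3.

For a function $\Psi(s,y)$, let $R\Psi(\theta,t)$ be its integral over the line $s\cos\theta+y\sin\theta=t$, where $\theta\in\R/2\pi\mathbb Z$. A function or a set of pairs $(\theta,t)$ is called {\it symmetric} if it is invariant under
$$(\theta,t)\mapsto(-\theta,t)\quad\text{and}\quad(\theta,t)\mapsto(\theta+\pi,-t).$$
The tangents to the unit disks centered at $(\pm2,0)$ form the graphs of the four functions $\pm2\cos\theta\pm1$, which we call $h_1,\dots,h_4$. These graphs cross transversally, two at a time. Up to symmetry, the crossing points are $X_1=(\pi/2,1)$ and $X_2=(\pi/3,0)$.

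We shall use smooth even functions $k_1,\dots,k_4$ such that the union of their graphs is symmetric and
\begin{equation}\label{ki}
|k_i-h_i|\le\tfrac1{10},\qquad k_i=h_i\ \text{ where }|\cot\theta|\le4\text{ or }\sin\theta=0.
\end{equation}
Their graphs have the same crossing points as those of the $h_i$. Put
$$N=\{(\theta,t):|t-k_i(\theta)|\le\delta\text{ for some }i\},$$
where $\delta>0$ is small.

Let $f_0(s)=\sqrt{49-s^2}$. Put $f=f_0$ for $2\le|s|\le7$, and $f=f_0+c\exp(-1/(4-s^2))$ for $|s|<2$, where $c>0$ is so small that $f''<0$. For $\phi\in C_c^\infty(-4,4)$ define the smooth symmetric function
$$T\phi=R\Big[\phi(s)\exp\Big(-\frac{y^2}{2f(s)^2}\Big)\Big].$$

\begin{lem}\label{dense}
If $\delta$ is small enough, then every smooth symmetric function $W$ that vanishes near $N\cap\{\sin\theta=0\}$ is a limit in $C^4(N)$ of functions $T\phi$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, it suffices to consider a distribution $g$ supported in $N$ that annihilates all $T\phi$, and to show that $g$ is supported in $\{\sin\theta=0\}$. We may assume that $g$ is symmetric.

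{\it Step 1.} Let $J=\{s:1+2\delta<|s|<3-2\delta\}$. For $s\in J$ and a Schwartz function $\psi$ on $\R$, put
$$\psi_s(\theta,t)=\frac1{|\sin\theta|}\,\psi\Big(\frac{t-s\cos\theta}{\sin\theta}\Big),$$
and $\psi_s=0$ where $\sin\theta=0$. Near $N\cap\{\sin\theta=0\}$ the quantity $|t-s\cos\theta|$ is bounded away from zero. Hence $\psi_s$ is smooth near $N$ and depends continuously on $\psi$. We claim that
\begin{equation}\label{kill}
g(\psi_s)=0\quad\text{for all }s\in J\text{ and all }\psi.
\end{equation}

Let $\Xi(s,v)=g(\psi_s)$ for $\psi(y)=\exp(-y^2/2v^2)$. This function is real analytic on $J\times(0,\infty)$. Indeed, for nearby complex $(s,v)$, the real part of $(t-s\cos\theta)^2/v^2$ is still bounded below by a positive constant near $N\cap\{\sin\theta=0\}$. For $\phi$ supported in $J$ we have
$$0=g(T\phi)=\int\phi(s)\,\Xi(s,f(s))\,ds,$$
so $\Xi$ vanishes on the graph of $f$.

Suppose that $\Xi\not\equiv0$ over the component of $J$ that contains $2$. Near $(2,f_0(2))$ write $\Xi=(v-f_0(s))^j\,\Xi_1$, where $j\ge0$, $\Xi_1$ is analytic, and $\Xi_1(s,f_0(s))\not\equiv0$. For $s<2$ we have $f(s)\ne f_0(s)$, so $\Xi_1(s,f(s))=0$. Since $f-f_0$ vanishes to infinite order at $2$, so does $\Xi_1(s,f_0(s))$. This contradicts analyticity. The other component is treated in the same way, and thus $\Xi\equiv0$.

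Differentiation in $v$ gives (\ref{kill}) for $\psi=y^{2j}\exp(-y^2/2)$, $j\ge0$. These functions span a dense subspace of the even Schwartz functions. For odd $\psi$, (\ref{kill}) follows from the symmetry of $g$.

{\it Step 2.} For $0<\theta<\pi$ use the coordinates $a=t/\sin\theta$ and $b=-\cot\theta$. Then $\psi_s=\sqrt{1+b^2}\,\psi(a+bs)$. Define a distribution in the $(a,b)$-plane by $G(\Phi)=g(\sqrt{1+b^2}\,\Phi)$. By (\ref{kill}) and symmetry, the Radon transform of $G$ vanishes on all lines $a+bs=\mathrm{const}$ with $s\in J$. These lines meet $\supp G$ in compact sets, locally uniformly.

By (H), no $C^2$ function has a local extremum on $\supp G$ at a point where its gradient is $(1,s)$ with $s\in J$. We show that this forces $G=0$.

In the new coordinates the graphs of the $h_i$ are the curves $a=A(b)$, where $A(b)=\pm2b\pm\sqrt{1+b^2}$. They are disjoint for $|b|\ge1$. Fix one of them, and let $b_1=\pm3$. Consider the piece of $N$ around this curve with $|b-b_1|\le1$, and the function
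$$\Phi=a-A(b)-\frac{(b-b_1)^2}{200}.$$
On this piece $|a-A(b)|\le\delta\sqrt{17}$. The gradient of $\Phi$ is $(1,s)$ with $\big||s|-2\big|\le4/\sqrt{17}+1/100<0.99$, so $s\in J$ for small $\delta$.

Suppose that $\supp G$ has a point in this piece with $b=b_1$. For small $\delta$, the maximum of $\Phi$ over the part of $\supp G$ in this piece is then attained at a point with $|b-b_1|<1$. This is impossible. Hence $\supp G$ misses the lines $b=\pm3$.

The part of $\supp G$ with $|b|<3$ is therefore compact. It is empty, since otherwise $a+2b$ would attain a maximum on it. On the part of $N$ with $|b|>3$ we have $|t-2\cos\theta|\ge1/2$, that is, $|a+2b|\ge\frac12\sqrt{1+b^2}$. If $\supp G$ met this part, then $|a+2b|$ would attain a positive minimum there. This would again be a local extremum of $a+2b$. Thus $G=0$, and the lemma follows by symmetry.
\end{proof}

The zero set we need has crossings, which a general perturbation destroys. Two parameters are enough to keep them.

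\begin{lem}\label{stable}
Let $U=q\prod_{i=1}^4(t-k_i(\theta))$, where $q$ is smooth, positive and symmetric. Let $U_1,U_2$ be smooth symmetric functions with $U_i(X_j)=\delta_{ij}$. For every $\eta>0$ there are $\nu_0,\eta'>0$ with the following property. Let $V_\nu\in C^4(N)$ be symmetric functions that depend continuously on $\nu=(\nu_1,\nu_2)$, $|\nu|\le\nu_0$, and satisfy
$$\|V_\nu-(U+\nu_1U_1+\nu_2U_2)\|_{C^4(N)}\le\eta'.$$
Then some $V_\nu$ vanishes on the graphs of four even functions that are within $\eta$ of $k_1,\dots,k_4$ in $C^2$.
\end{lem}

\begin{proof}
Each crossing point is a non-degenerate critical point of $U$ with critical value zero. A function $V$ close to $U$ in $C^4(N)$ has a unique critical point near $X_j$. Let $c_j(V)$ be its critical value, and $c=(c_1,c_2)$. The map $c$ is continuous, and
$$c(U+\nu_1U_1+\nu_2U_2)=\nu+O(|\nu|^2).$$
Choose $\nu_0$ small and then $\eta'$ small. The map $\nu\mapsto\nu-c(V_\nu)$ then sends the disk $|\nu|\le\nu_0$ into itself. By Brouwer's theorem, $c(V)=0$ for some $V=V_\nu$. By symmetry, the critical values of $V$ vanish near all the crossing points.

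Let $(\theta',t')$ be one of these critical points. By Taylor's formula, $x^{-2}V(\theta'+x,t'+xz)$ is a $C^2$ function of $(x,z)$. It is $C^2$-close to the corresponding function for $U$, which has two simple zeros in $z$ at $x=0$. The implicit function theorem gives two $C^2$ zero curves of $V$ through $(\theta',t')$. They are $C^2$-close to those of $U$ on an interval that does not depend on $V$.

At all other points of the four graphs we have $U_t\ne0$, and the implicit function theorem applies to $V$ itself. By its uniqueness part, the local curves fit together, and the resulting functions are even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
{\it Step 1.} We first treat directions close to the axis, which Lemma \ref{dense} does not cover. Put $x=t/\cos\theta$ and $\tau=\tan\theta$. For small $\theta$,
\begin{align*}
\cos\theta\;T\phi(\theta,t)&=\int_\R\phi(x-\tau y)\exp\Big(-\frac{y^2}{2f(x-\tau y)^2}\Big)dy\\
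&=\sqrt{2\pi}\Big((\phi f)(x)+\frac{\tau^2}2(\phi f^3)''(x)\Big)+O(\tau^4).
\end{align*}
Choose $\phi_0\in C_c^\infty(-4,4)$ with simple zeros at the four points $t_i=h_i(0)$, such that $\phi_0'(t_i)$ has the sign of $\prod_{j\ne i}(t_i-t_j)$. Near $(0,t_i)$, the zero set of $T\phi_0$ is the graph of a smooth even function of $\theta$. By the expansion, its second derivative at $0$ can be prescribed by the choice of $\phi_0''(t_i)$. We make it equal to $h_i''(0)$, so that this function is $h_i+O(\theta^4)$.

Glue it to $h_i$ with a cutoff in a small neighborhood of $\theta=0$, and do the symmetric operation at $\theta=\pi$. We obtain functions $k_i$ that satisfy (\ref{ki}) and are as close to $h_i$ in $C^2$ as we wish.

Near the points of their graphs with $\sin\theta=0$, the ratio $T\phi_0/\prod(t-k_i)$ is smooth and positive. Extend it to a smooth positive symmetric function $q$, and let $U=q\prod(t-k_i)$. For small $\delta$, the difference $U-T\phi_0$ vanishes near $N\cap\{\sin\theta=0\}$.

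Choose $U_1,U_2$ as in Lemma \ref{stable}, vanishing near $\{\sin\theta=0\}$, and let $\nu_0,\eta'$ be given by that lemma. Apply Lemma \ref{dense} to $U-T\phi_0$, $U_1$ and $U_2$. We get functions $\phi_\nu=\phi+\nu_1\phi_1+\nu_2\phi_2$ in $C_c^\infty(-4,4)$ such that
\begin{equation}\label{approx}
\|T\phi_\nu-(U+\nu_1U_1+\nu_2U_2)\|_{C^4(N)}\le\eta'/3\qquad(|\nu|\le\nu_0).
\end{equation}
None of these choices depends on $n$.

{\it Step 2.} Write points of $\R^n$ as $(s,x')$, with $x'\in\R^{n-1}$. For $\e>0$ let
\begin{align*}
K&=\{(s,x'):|s|\le7,\ |x'|^2\le nf(s)^2\},\\
L_\nu&=\{(s,x'):|s|\le7,\ |x'|^2\le n\big(f(s)^2+\e\phi_\nu(s)f(s)^{4-n}\big)\}.
\end{align*}
Since $f''<0$, for fixed $n$ and small $\e$ these are convex bodies with $C^\infty$ boundaries that contain $5B$.

Let $\omega\in S^{n-2}$. By Fubini's theorem, the section of $K$ by the hyperplane $s\cos\theta+\langle x',\omega\rangle\sin\theta=t$ has volume
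$$A_K(\theta,t)=\kappa_{n-2}\,R\big[(nf(s)^2-y^2)_+^{(n-2)/2}\big](\theta,t),$$
where $\kappa_{n-2}$ is the volume of the unit ball of $\R^{n-2}$. A similar formula holds for $L_\nu$. Put
$$V_\nu=\frac{A_{L_\nu}-A_K}{\e\,\kappa_{n-2}\,\frac{n-2}2\,n^{(n-2)/2}} .$$
For $n\ge16$ the function $z_+^{(n-2)/2}$ is of class $C^6$. Therefore, as $\e\to0$, the functions $V_\nu$ converge in $C^4(N)$ to
$$R\Big[\phi_\nu(s)\Big(1-\frac{y^2}{nf(s)^2}\Big)_+^{(n-4)/2}\Big].$$
As $n\to\infty$, the latter functions converge in $C^4(N)$ to $T\phi_\nu$. Indeed, the derivatives of the integrands up to order four converge locally uniformly and are dominated by a fixed Gaussian in $y$. Both limits are uniform in $\nu$.

By (\ref{approx}), for every large $n$ and all sufficiently small $\e$ (depending on $n$), the family $V_\nu$ satisfies the hypothesis of Lemma \ref{stable}. So for some $\nu$ the function $V_\nu$ vanishes on the graphs of two even functions that are as close as we wish in $C^2$ to $1+2\cos\theta$ and $1-2\cos\theta$. Each such function $h$ satisfies $h+h''>0$. Hence it is the support function of a planar convex body symmetric about the $s$-axis.

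Let $D_1,D_2\subset\R^n$ be obtained by rotating these two planar bodies. The Hessian on $S^{n-1}$ of an even function $h(\theta)$ has eigenvalues $h''$ and $h'\cot\theta$, and both are bounded by $\max|h''|$. So the support functions of $D_1$ and $D_2$ are $C^2$-close to those of the two balls, uniformly in $n$.

By construction, $K$ and $L=L_\nu$ have sections of equal volume on every hyperplane that supports $D_1$ or $D_2$. Finally, $V_\nu$ is close to $U$, so it is not identically zero. Thus $K\ne L$.
\end{proof}

\begin{rem}
The inner bodies in Theorem \ref{counter} are not exact balls, and the ratio of the diameter of $K$ to its inradius is of order $\sqrt n$. The argument gives no value for $n_0$.
\end{rem}

\end{document}
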